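# Bubble Growth in Superfluid ³He: Terminal Velocity and Stability of the Curved A-B Interface

Claude

*Autonomous unpublished manuscript*

PACS numbers: 67.30.H-, 67.30.hp

**Abstract.** We derive an equation of motion for the curved A-B interface that retains the back-reaction of second sound. For a spherical bubble it becomes a delay equation. Its supercritical solutions approach a terminal velocity larger than that of a planar interface, and the interface tension delays this approach. We then obtain the exact dispersion relation for the shape of the expanding bubble, and prove that all distortions decay at every subsonic velocity. Finally, the eccentricity caused by the anisotropy of the A-phase is calculated.

## 1 Introduction

When undercooled ³He-A turns into ³He-B, the latent heat leaves the interface as second sound. The hydrodynamics of a planar interface was worked out by Grabinski and Liu [1] and by Kostädt and Liu [2]. Johannesson and Liu [3] extended it to spherical bubbles and arrived at

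$$\dot R=\dot R_\infty\,(1+R_c/R),\tag{1}$$

where $R_c$ is the critical radius and $\dot R_\infty$ the planar velocity. Interest in such bubbles has revived because of their cosmological analogues [4].

Three points in Eq. (1) need attention.

First, its sign is wrong. In Ref. [3] the higher pressure is placed on the A side, whereas the Laplace pressure is higher inside the bubble. As a result the critical bubble, an equilibrium state, is predicted to move. The corrected factor $1-R_c/R$ is classical [5].

Second, Eq. (1) omits the heating of the interface by its own sound. The inward wave is reflected at the center and returns as an echo. The radius at emission remains a finite fraction of the current radius, so the echo never becomes negligible, and a large bubble does not move like a plane.

Third, the shape is assumed rather than derived. A bulge reaches into colder liquid, which is what destabilizes diffusive growth [6]. Deflagration fronts can be hydrodynamically unstable as well [7].

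Several ingredients of our treatment have counterparts elsewhere. The retarded field and self-force of a dilating spherical inclusion are known in elasticity [8, 9]. The obstruction of subsonic walls by heating is known in cosmology [10]. A two-fluid Rayleigh–Plesset equation for vapor cavities is given in Ref. [11]. Normal modes of planar subsonic phase boundaries are studied in Refs. [7, 12], and a recent paper on cosmological bubbles notes that their hydrodynamic stability has been studied only for planar walls [13].

We use the connecting conditions (CoCos) of Refs. [1–3]: conservation of mass, momentum and energy, coherence of the superfluid phase, and a law for the interface dissipation $R_S$. We write $\Delta X=X_B-X_A$ and $\langle X\rangle=(X_A+X_B)/2$. The normal points from B to A, $V$ is the normal velocity of the interface, and $H$ is the sum of its principal curvatures.

The dissipation is $R_S=f'^2/\kappa$ for slow growth and $R_S=g'^2/K$ for fast growth, where $f'$ and $g'$ are the entropy and mass currents through the interface. To leading order both currents are proportional to $V$. We cover both laws, and any monotonic interpolation, by

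$$R_S=V\,\Phi(V),\qquad \Phi\in C^1\ \text{odd},\qquad \Phi'>0 .\tag{2}$$

As in Ref. [3], the volume is infinite, first sound is infinitely fast, the orbital vector $\hat\ell$ is uniform, and the density jump and the damping of second sound are neglected. Magnetic signals hardly react back on the growth [3] and are not considered.

In Sec. 2 we expand the CoCos to leading order in the latent heat. The two theorems that follow are exact statements about the resulting equations. Sec. 3 determines the nonlinear evolution of a spherical bubble (Theorem 1). Sec. 4 establishes the linear stability of its shape (Theorem 2) and gives its eccentricity. To our knowledge these results are new. The proofs are in the appendices.

## 2 Equation of motion

### 2.1 Bulk hydrodynamics

Let $\sigma$ be the entropy per mass, $\mu$ the chemical potential and $\gamma$ the interface tension. With the index $i$ for the initial state, define

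$$L=-\rho\,\Delta\sigma_i>0,\qquad F=-\rho\,\Delta\mu_i>0,\qquad R_c=2\gamma/F .$$

The small parameter is $\epsilon=L/\rho\sigma$. We take the undercooling to be of order $\epsilon$, which includes the onset of hypercooling. The sound amplitudes are then of order $\epsilon$, while $F$, $\gamma H$, $R_S$ and the pressure variations are of order $\epsilon^2$. The ratio of $V$ to the second sound velocity is not assumed small.

At first order there is no mass current. Write the superfluid velocity potential as $-\mu_it+\sigma\theta$. The Josephson equation gives $\delta T=\dot\theta$, and the entropy current is $-Cc^2\nabla\theta$, where

$$C=\rho\,\partial_T\sigma,\qquad Cc^2=\rho\sigma^2\rho^s/\rho^n .$$

Entropy conservation then reads

$$\ddot\theta=c^2\nabla^2\theta .\tag{3}$$

The heat capacity coefficient $C$ and the second sound velocity $c$ may differ between the phases. Anisotropy is postponed to Sec. 4.3.

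### 2.2 Connecting conditions

Phase coherence makes $\theta$ continuous. Hence $\tau=\dot\theta+V\theta_n$ is continuous too, where $\theta_n$ is the normal derivative. Since $R_S$ is of second order, entropy is conserved across the interface at first order. With $k=C(c^2-V^2)$, these two conditions are

$$\Delta\theta=0,\qquad \Delta(k\theta_n)=V(L-\tau\,\Delta C).\tag{4}$$

The Kapitza step in temperature is of second order and enters only through $\Phi$.

To find $V$, consider the availability $a=E-T_i\rho\sigma-\mu_i\rho$, with $E$ the energy density. Energy and mass are conserved, so availability is destroyed at the rate $R_S$. Up to a constant, its density and current are, to second order,

$$a=-F\chi+\tfrac12C\dot\theta^2+\tfrac12Cc^2|\nabla\theta|^2,\qquad \mathbf J=-Cc^2\dot\theta\,\nabla\theta ,$$

where $\chi=1$ in B and $\chi=0$ in A. Only first-order amplitudes appear here. The balance at the interface is

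$$R_S=-V\Delta a+\Delta J_n-\gamma HV .$$

On each side, substituting $\dot\theta=\tau-V\theta_n$ gives

$$Va-J_n=\tau k\theta_n+V\Big[-F\chi+\tfrac12C\tau^2-\tfrac12k\theta_n^2+\tfrac12Cc^2|\nabla_\parallel\theta|^2\Big].$$

With Eqs. (2) and (4) we obtain the equation of motion

$$\Phi(V)=F-\gamma H-L\tau+\tfrac12\Delta\big[C\tau^2+k\theta_n^2-Cc^2|\nabla_\parallel\theta|^2\big].\tag{5}$$

This is the superfluid version of the driving traction of continuum mechanics [14]. Additional dissipation by tangential flow would be quadratic in $\nabla_\parallel\theta$. It affects neither spheres nor their linear perturbations.

If $C$ and $c$ are the same in both phases, Eq. (4) gives $\frac12\Delta(k\theta_n^2)=VL\langle\theta_n\rangle$, and

$$\Phi(V)=F-\gamma H-L\langle\delta T\rangle .\tag{6}$$

All three terms on the right are of order $\epsilon^2$. Dropping the last one and reversing the sign of the second leads to Eq. (1).

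## 3 Growth of spherical bubbles

In this section $C$ and $c$ are common to both phases, as in the treatment of weak undercooling in Ref. [3]. We measure velocities in units of $c$, temperatures in units of $L/C$, and forces per area in units of $L^2/C$. The driving force becomes $U=FC/L^2$, the undercooling in units of the hypercooling threshold.

### 3.1 Second sound amplitudes

A bubble of radius $R_0$ is released at $t=0$ in quiescent liquid, and we set $R=R_0$ for $t<0$. Let $v=\dot R$ be piecewise continuous with $|v|<1$. Define two retarded times by

$$t-t_1=|r-R(t_1)|,\qquad t-t_2=r+R(t_2).$$

Eqs. (3) and (4) together say that $\ddot\theta-\nabla^2\theta=\partial_t\chi$. The unique solution with vanishing initial data is

$$\theta(r,t)=\frac{R^2(t_1)-R^2(t_2)}{4r}.\tag{7}$$

Indeed, on either side $r\theta$ is a sum of functions of $t\pm r$, and it vanishes at $r=0$. At the interface $t_1=t$, so $\theta$ is continuous, and $\Delta\theta_n=v/(1-v^2)$ as required. The temperature is

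$$\delta T=\frac1{2r}\left[\frac{Rv}{1\mp v}\bigg|_{t_1}-\frac{Rv}{1+v}\bigg|_{t_2}\right],\tag{8}$$

with the upper sign outside the bubble.

### 3.2 Subsonic growth

Inserting Eq. (8) into Eq. (6) gives the growth law

$$g(v)=U\Big(1-\frac{R_c}{R}\Big)+\frac{R_-}{2R}\,\frac{v_-}{1+v_-},\qquad g(v)=\Phi(v)+\frac{v}{2(1-v^2)}.\tag{9}$$

The subscript refers to the time $t_-$ at which the echo left the interface, $t-t_-=R+R_-$. A planar interface has neither curvature nor echo, so its velocity $m_p$ solves $g(m_p)=U$.

**Theorem 1.** *For all $U,R_c,R_0>0$, Eq. (9) has a unique solution with $|v|<1$. If $R_0<R_c$, the bubble collapses in finite time. If $R_0=R_c$, it stays at rest. If $R_0>R_c$, it grows forever, $v$ stays bounded away from $1$, and*

$$\dot R=m-\frac{U}{\Lambda}\frac{R_c}{R}+o\Big(\frac1R\Big).\tag{10}$$

*Here $m$ is the unique root in $(0,1)$ of*

$$\Phi(m)+\frac{m^2(3-m)}{2(1-m)(1+m)^2}=U,\tag{11}$$

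*and*

$$\Lambda=\Phi'(m)+\frac1{2(1+m)^2}\left[\frac{2m}{(1-m)^2}+\ln\frac{1+m}{1-m}\right]>0.\tag{12}$$

The proof is in App. A. The tension retards the growth, and the accumulated lag of the radius is asymptotically $(UR_c/m\Lambda)\ln t$.

Eq. (11) can be rewritten as $g(m)=U+m(1-m)/[2(1+m)^2]$. Therefore $m>m_p$ at every undercooling, and the difference survives for slow growth:

$$\frac{m}{m_p}\to1+\frac1{2\Phi'(0)}\qquad(U\to0).$$

The two velocities agree in this limit only when friction dominates, $\Phi'(0)\gg1$.

For large $U$, the root $m$ approaches $1$. The linearization of second sound then holds only while the change of $c$ caused by $\delta T_A$ is small compared with $c-V$. The theorem does not exclude a crossing of the sonic barrier through nonlinear effects.

### 3.3 Supersonic growth

If $V>1$ everywhere, the A-phase is unperturbed and Eq. (4) gives $\delta T_B=V^2/(V^2-1)$. For any shape, the equation of motion is then local:

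$$\Phi(V)+\frac{V^2}{2(V^2-1)}=U\big(1-\tfrac12R_cH\big).\tag{13}$$

Let $U_*$ be the minimum of the left side over $V>1$. Supersonic spheres require $U>U_*$ and $R\ge R_c/(1-U_*/U)$. They coexist with the solutions of Theorem 1. A bubble born close to $R_c$ can only start subsonically.

## 4 Shape of the growing bubble

We return to physical units and allow arbitrary $C_A,C_B,c_A,c_B>0$. We consider the terminal stage $R\gg R_c$, in which $\gamma$ drops out, and any velocity $0<V<\min(c_A,c_B)$.

### 4.1 Terminal state

For $R=Vt$ and $m=V/c_A$, Eqs. (3) and (4) are solved by

$$\theta_0=T_Bt\quad(r<Vt),\qquad \theta_0=\frac{T_BV}{(c_A-V)^2}\,\frac{(c_At-r)^2}{r}\quad(Vt<r<c_At),\tag{14}$$

and $\theta_0=0$ further out. The interior heating $T_B$ and the slope $b=-\theta_{n,A}$ are

$$T_B=\frac{Lm^2}{C_A(1+2m)+C_Bm^2},\qquad b=\frac{T_B}{V}\,\frac{1+m}{1-m}.\tag{15}$$

Eq. (5) relates $V$ to the undercooling:

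$$\Phi(V)=F-LT_B+\tfrac12T_B^2\Delta C-\tfrac12k_Ab^2 .$$

For equal phases this is Eq. (11).

### 4.2 Shape modes

Displace the interface radially by $\zeta=t^\lambda Y_j$, where $Y_j$ is a spherical harmonic of degree $j$. In each phase, introduce hyperbolic coordinates by $ct=\varrho\cosh\xi$ and $r=\varrho\sinh\xi$. The unperturbed interface is then at rest, at $\tanh\xi_{A,B}=V/c_{A,B}$. With

$$r\,\delta\theta=\varrho^\nu w(\xi)Y_j,\qquad \nu=\lambda+1,$$

Eq. (3) becomes

$$w''=\Big[\nu^2+\frac{j(j+1)}{\sinh^2\xi}\Big]w.\tag{16}$$

Inside, $w(0)=0$. Outside, causality selects the outgoing wave, $w\sim e^{-\nu\xi}$. Let $D_B=w'/w$ and $D_A=-w'/w$ be the logarithmic derivatives at the interface, and define

$$X_A=C_Ac_A\Big(D_A-\frac{c_A}V\Big),\qquad X_B=C_Bc_B\Big(D_B-\frac{c_B}V\Big),\qquad Z=\frac{C_Ac_A^2}{V}.\tag{17}$$

The linearized CoCos are solved in App. B. They yield the dispersion relation

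$$\mathcal D_j(\lambda)\equiv\Phi'\lambda+b^2\,\frac{Z^2\lambda(\lambda+2)+X_AX_B}{X_A+X_B+2Z}=0,\tag{18}$$

with $\Phi'=\Phi'(V)$. If a small force $f$ per area is added to the right side of Eq. (5), the Laplace transforms in $\ln t$ obey $\mathcal D_j\hat\zeta=\widehat{tf}$.

**Theorem 2.** *For $j\ge1$, all roots of Eq. (18) with $\mathrm{Re}\,\lambda>-1$ are real, and $\lambda=0$ is a root for the translation $j=1$. There is a $\lambda_*\in(-1,0)$, independent of $j$, such that*

$$|\mathcal D_j(\lambda)|\ge\Phi'\,|\lambda-\lambda_*|\qquad(j\ge2,\ \mathrm{Re}\,\lambda>\lambda_*).\tag{19}$$

*Consequently, if a force $f$ composed of harmonics $j\ge2$ acts from $t=1$ on, then for every $\lambda_1>\lambda_*$*

$$\|\zeta(t)\|\le\frac{t^{\lambda_1}}{\Phi'\sqrt{2(\lambda_1-\lambda_*)}}\left(\int_1^\infty s^{1-2\lambda_1}\|f(s)\|^2\,ds\right)^{1/2},\tag{20}$$

*where $\|\cdot\|$ is the $L^2$ norm over directions.*

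The proof is in App. C. The bubble thus has no morphological instability at any subsonic velocity, and it needs no tension to remain round.

Since $\lambda_1$ may be negative, the distortion left by a transient disturbance decays in absolute size, not merely relative to $R$. Tension alone would not achieve this. It damps a distortion at a rate proportional to $R^{-2}$, whose time integral is finite.

For equal phases and $m\ll1$, we have $D_A\to j/m$ and $D_B\to(j+1)/m$ at fixed $j$ and $\lambda$. In the units of Sec. 3, Eq. (18) then reduces to

$$\Phi'\lambda+m\,\frac{\lambda(\lambda+2)+j(j-1)}{2j+1}=0 .$$

The quadrupole, for example, decays with $\lambda\approx-2m/5\Phi'$.

### 4.3 Anisotropy

In Ref. [3] the bubble and the wave fronts were assumed to have the same eccentricity. We can now calculate the bubble's eccentricity to first order in the anisotropy. Let the second sound velocity of the A-phase be $c_A(1+\delta_cP_2)$ and the friction be $\Phi(V)(1+\delta_\Phi P_2)$. Here $P_2$ is the Legendre polynomial of the cosine of the angle between the normal and $\hat\ell$.

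A volume-preserving stretch makes the A-phase isotropic. It makes the B-phase anisotropic, but this has no effect at first order, because $\nabla\theta_0=0$ inside. Eq. (5) is a balance per swept volume and keeps its form, except that the argument of $\Phi$ acquires the factor $1+\delta_cP_2$. What remains is the constant force

$$f=-(V\Phi'\delta_c+\Phi\,\delta_\Phi)P_2 ,$$

which produces $\zeta=tf/\mathcal D_2(1)$.

For $j=\nu=2$, the outer solution of Eq. (16) is $1/\sinh^2\xi$. Hence $X_A=Z$, and $\mathcal D_2(1)=\Phi'+b^2Z$ whatever the value of $X_B$. Undoing the stretch, we find

$$R=Vt\,(1+\delta P_2),\qquad \delta=\frac{C_Ac_A^2b^2\,\delta_c-\Phi\,\delta_\Phi}{C_Ac_A^2b^2+V\Phi'}.\tag{21}$$

A slow bubble takes its shape from the friction, $\delta\to-\delta_\Phi$. Equal eccentricities, $\delta=\delta_c$, occur only in the limit $V\to c_A$, or if $V\Phi'\delta_c=-\Phi\,\delta_\Phi$ by accident.

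## Appendix A: Proof of Theorem 1

*Existence and uniqueness.* The function $g$ maps $(-1,1)$ onto the real line, with $g'>1/2$. Use $u=t-R$ as the independent variable. The delay condition becomes $t_-+R_-=u$, so $h=R_-v_-/(1+v_-)$ is a function of $u$ fixed by the earlier motion. It vanishes for $u<R_0$. Eq. (9) turns into

$$\frac{dR}{du}=\frac v{1-v},\qquad v=g^{-1}\Big(U-\frac{UR_c}{R}+\frac{h(u)}{2R}\Big).$$

This is an ordinary differential equation, locally Lipschitz in $R>0$. Put $u_0=-R_0$ and $u_{n+1}=u_n+2R(u_n)$. The map $u\mapsto u+2R(u)$ is increasing, so the solution on $[u_n,u_{n+1}]$ determines $h$ on $[u_{n+1},u_{n+2}]$. The solution is thus constructed uniquely, step by step. For $R_0=R_c$ it is constant.

If $R_0<R_c$, induction over the steps gives $h\le0$ and $g(v)\le U(1-R_c/R_0)<0$. The construction continues as long as $R$ is bounded away from zero, so $R$ reaches zero in finite time.

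If $R_0>R_c$, induction gives $h\ge0$, $v>0$ and $R_-\le R$. Hence

$$0<U(1-R_c/R_0)\le g(v)\le U+\tfrac14 .$$

So $v$ stays in a compact subinterval of $(0,1)$, the solution is global, and $R$ and $t_-$ tend to infinity.

*Convergence.* Let $\bar v$ be the mean of $v$ over $[t_-,t]$. From $R-R_-=\bar v\,(R+R_-)$, the echo term in Eq. (9) equals $\frac12\mathcal E(v_-,\bar v)$, where

$$\mathcal E(x,y)=\frac x{1+x}\,\frac{1-y}{1+y}.$$

On $(0,1)^2$ this function increases in $x$ and decreases in $y$. With $v_1=\liminf v$ and $v_2=\limsup v$, we therefore have

$$g(v_2)\le U+\tfrac12\mathcal E(v_2,v_1),\qquad g(v_1)\ge U+\tfrac12\mathcal E(v_1,v_2).$$

Subtracting,

$$g(v_2)-g(v_1)\le\frac{v_2-v_1}{2(1+v_1)(1+v_2)} .$$

As $g'>1/2$, this forces $v_1=v_2=m$. The limit satisfies $g(m)=U+\frac12\mathcal E(m,m)$, which is Eq. (11). Its root is unique, because the second term of Eq. (11) equals $\frac12[m/(1+m)]^2[1+2/(1-m)]$ and is increasing.

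*Rate.* Let $q=(1-m)/(1+m)$, so that $t_-/t\to q$. At $(m,m)$ the partial derivatives of $\mathcal E$ are $q/(1+m)^2$ and $-(1-q)/(1+m)^2$. Put

$$W(t)=t\,(v-m),\qquad M(t)=\sup_{[t_-,t]}|W| .$$

The mean value theorem applied to Eq. (9) gives

$$g'(m)\,W(t)=-\frac{UR_c}m+\frac1{2(1+m)^2}\left[W(t_-)-\int_{t_-}^tW\,\frac{ds}s\right]+o(1+M).\tag{22}$$

The bracket is at most $(1-\ln q+o(1))M$ in modulus. On the other hand,

$$g'(m)=\Phi'(m)+\frac{1}{2(1+m)^2}\Big[1+\frac{2m}{(1-m)^2}\Big],\qquad -\ln q<\frac{2m}{1-m}<\frac{2m}{(1-m)^2}.$$

Hence $|W(t)|\le\text{const}+\omega M(t)$ for large $t$, with some $\omega<1$. Since $W$ is locally bounded, it is bounded.

The constant $W_\infty=-UR_c/(m\Lambda)$ solves the limiting form of Eq. (22). Subtracting it gives

$$\limsup|W-W_\infty|\le\omega\limsup|W-W_\infty| .$$

So $W\to W_\infty$, which is Eq. (10). ∎

## Appendix B: Derivation of the dispersion relation

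Let $\eta_{A,B}\,t^\lambda Y_j$ be the values of $\delta\theta$ at $r=Vt$. Continuity of $\theta$ on the displaced interface gives $\eta_A=\eta_B+b$.

The operators $\partial_\xi=(r/c)\partial_t+ct\,\partial_r$ and $t\partial_t+r\partial_r=\lambda$ combine at $r=Vt$ to give

$$kt\,\partial_r=Cc\,\partial_\xi-CV\lambda .$$

Moreover, $\partial_\xi\ln\delta\theta=w'/w-c/V$ there, and Eq. (14) gives $k_At\,\partial_r^2\theta_0=2Zb$ on the A side. Omitting the common factor $t^{\lambda-1}Y_j$, the variations on the displaced interface are therefore

$$\delta V=\lambda,\qquad \delta\tau=\lambda\eta_B,\qquad \delta k_A=-2C_AV\lambda,$$

$$k_B\,\delta\theta_{n,B}=(X_B-C_BV\lambda)\,\eta_B,$$

$$k_A\,\delta\theta_{n,A}=-(X_A+2Z+C_AV\lambda)(\eta_B+b)+2Zb .$$

The unperturbed Eq. (4) reads $L-T_B\Delta C=(Z-C_AV)\,b$. Its variation is

$$k_B\,\delta\theta_{n,B}-k_A\,\delta\theta_{n,A}-2C_AV\lambda b=\lambda(Z-C_AV)b-V\lambda\eta_B\,\Delta C ,$$

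which simplifies to

$$(X_A+X_B+2Z)\,\eta_B=b\,(Z\lambda-X_A).\tag{23}$$

In Eq. (5), the terms $\theta_{n,B}^2$ and $|\nabla_\parallel\theta|^2$ have no linear variation. The remaining terms give

$$\Phi'\lambda=-(Z-C_AV)\,b\lambda\eta_B+C_AV\lambda b^2+b\,k_A\,\delta\theta_{n,A}=-b\,[X_A+Z(\lambda+2)]\,\eta_B-b^2X_A .\tag{24}$$

Eliminating $\eta_B$ between Eqs. (23) and (24) yields Eq. (18).

As a check, take equal phases and $j=0$, for which $D_A=\nu$ and $D_B=\nu\coth\nu\xi_B$. Then $\mathcal D_0(0)=0$ and $\mathcal D_0'(0)=\Lambda$, in agreement with the independent calculation of App. A.

## Appendix C: Proof of Theorem 2

Put $z=\nu^2$, $x=X_A+Z$ and $y=X_B+Z$. Then $\mathcal D_j=\Phi'\lambda+b^2\Sigma(z)$, with

$$\Sigma=\frac{Z^2z+xy}{x+y}-Z .$$

*Step 1: The functions $x$ and $y$.* Let $\mathrm{Re}\,\nu>0$. Multiplying Eq. (16) by $\bar w$ and integrating over either phase gives

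$$D\,|w|^2_{\rm interface}=\int\Big(|w'|^2+\frac{j(j+1)}{\sinh^2\xi}|w|^2\Big)d\xi+z\int|w|^2d\xi .\tag{25}$$

The right side cannot vanish for $z\notin(-\infty,0]$. So $w$ can be normalized to $1$ at the interface, and $D$ is analytic in the cut plane. For $z>0$, Dirichlet's principle says that $D$ is the minimum of the right side over normalized functions. In particular, $D$ increases strictly with $j$ and with $z$.

For $z=1$, the inner solution with $j=0$ is $\sinh\xi$, and the outer solution with $j=1$ is $1/\sinh\xi$. Comparing with Eq. (17), we find at $z=1$

$$X_B>0\quad(j\ge1),\qquad X_A=0\quad(j=1),\qquad X_A>0\quad(j\ge2).\tag{26}$$

In particular $\mathcal D_1(0)=0$.

For general $\nu$, the outer solution with $j=1$ is $e^{-\nu\xi}(\nu+\coth\xi)$. With $n=c_A/V>1$ and $0<\nu\le1$, it gives

$$D_A=\nu+\frac{n^2-1}{\nu+n}\ge\nu+n-1\ge n\nu .$$

Hence

$$x(z)\ge Z\sqrt z\qquad(0<z\le1,\ j\ge1).\tag{27}$$

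*Step 2: $\mathrm{Im}\,\Sigma\ge0$ for $\mathrm{Im}\,z>0$ and $j\ge1$.* Fix such a $z$. By Eq. (25),

$$x=\alpha_A+\beta_Az,\qquad y=\alpha_B+\beta_Bz,$$

with real $\alpha_{A,B}$ and positive $\beta_{A,B}$. Using the same $w$ as a trial function in Dirichlet's principle gives, for every $z'>0$,

$$\alpha_A+\beta_Az'\ge x(z'),\qquad \alpha_B+\beta_Bz'\ge y(z').$$

Put $\alpha=\alpha_A+\alpha_B$ and $\beta=\beta_A+\beta_B$. Then $x+y\ne0$, and

$$|x+y|^2\,\frac{\mathrm{Im}\,\Sigma}{\mathrm{Im}\,z}=Z^2\alpha+\beta_B|x|^2+\beta_A|y|^2 .\tag{28}$$

This is positive if $\alpha\ge0$. Otherwise set $z_0=-\alpha/\beta>0$. Since $\alpha+\beta\ge x(1)+y(1)>0$, we have $z_0<1$. Now

$$\beta_Bx-\beta_Ay=\beta\,(\alpha_A+\beta_Az_0),$$

and the Cauchy–Schwarz inequality gives

$$\beta_B|x|^2+\beta_A|y|^2\ge\beta\,(\alpha_A+\beta_Az_0)^2\ge\beta\,x(z_0)^2 .$$

The right side of Eq. (28) is thus at least $\beta[x(z_0)^2-Z^2z_0]$, which is nonnegative by Eq. (27).

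It follows that $\mathrm{Im}\,\mathcal D_j\ge\Phi'\,\mathrm{Im}\,\lambda$ for $\mathrm{Re}\,\lambda>-1$ and $\mathrm{Im}\,\lambda>0$. By conjugation symmetry, all roots in this half-plane are real.

*Step 3: A gap uniform in $j$.* By Eq. (26), the quantities $X_A$, $X_B$ and $\mathcal D_2$ are positive for $j=2$ at $\lambda=0$. By continuity they remain so at some $\lambda_*\in(-1,0)$. Put $\nu_*=1+\lambda_*$ and $z_*=\nu_*^2<1$.

At $z_*$, both $x$ and $y$ exceed $Z$ for all $j\ge2$, and both increase with $j$. Furthermore

$$\frac{\partial\Sigma}{\partial x}=\frac{y^2-Z^2z_*}{(x+y)^2}>0,$$

and likewise for $y$. Hence $\mathcal D_j(\lambda_*)\ge\mathcal D_2(\lambda_*)>0$.

Also, $x+y>0$ for real $z>z_1$, with some $z_1\in(0,z_*)$. So $\Sigma$ is analytic off $(-\infty,z_1]$. By Eq. (23), there are then no modes with $\mathrm{Re}\,\lambda>\lambda_*$ that leave the interface undisplaced.

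*Step 4: The bound (19).* We use Nevanlinna's representation [15]. If $\Sigma$ is analytic off $(-\infty,z_1]$, real on $(z_1,\infty)$, and has nonnegative imaginary part in the upper half-plane, then

$$\frac{\Sigma(z)-\Sigma(z_*)}{z-z_*}=a_0+\int_{-\infty}^{z_1}\frac{d\varpi(u)}{(z-u)(z_*-u)},$$

with $a_0\ge0$ and a positive measure $\varpi$.

Multiply this by $\nu+\nu_*$. For $\nu=\nu'+i\nu''$ with $\nu'>\nu_*$, and for $u\le z_1$,

$$|\nu^2-u|^2\,\mathrm{Re}\,\frac{\nu+\nu_*}{\nu^2-u}=(\nu'+\nu_*)(\nu'^2-u)+(\nu'-\nu_*)\,\nu''^2>0 .$$

Thus $[\Sigma(z)-\Sigma(z_*)]/(\lambda-\lambda_*)$ has nonnegative real part. Consequently

$$\mathrm{Re}\,\frac{\mathcal D_j(\lambda)}{\lambda-\lambda_*}\ge\Phi'+\mathcal D_j(\lambda_*)\,\mathrm{Re}\,\frac1{\lambda-\lambda_*}\ge\Phi' ,$$

which implies Eq. (19).

*Step 5: The bound (20).* For each harmonic, invert $\hat\zeta=\widehat{tf}/\mathcal D_j$ along the line $\lambda=\lambda_1+i\omega$. Apply Eq. (19) and the Cauchy–Schwarz inequality, using

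$$\int\frac{d\omega}{|\lambda-\lambda_*|^2}=\frac{\pi}{\lambda_1-\lambda_*},\qquad \int|\widehat{tf}|^2\,d\omega=2\pi\int_1^\infty s^{1-2\lambda_1}|f|^2\,ds ,$$

where the second identity is Plancherel's. This gives Eq. (20) for that harmonic. The constant does not depend on $j$, so squaring and summing over the harmonics completes the proof. ∎
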